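\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dmway}{\textsc{Directed Multiway Cut}\xspace}
\newcommand{\cand}{\textup{\textsc{Candidates}}}
\newcommand{\keep}{\textup{\textsc{Keep}}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title{A Short Proof of the Fixed-Parameter Tractability of\\ Directed Multiway Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \dmway, every path between two different terminals of a directed graph has to be destroyed by deleting at most $p$ nonterminal vertices, or at most $p$ edges. Chitnis, Hajiaghayi and Marx (SIAM J. Comput. 2013) gave an algorithm with running time $2^{2^{O(p)}}n^{O(1)}$, and Chu et al.\ (2026) improved the bound to $p^{O(p)}n^{O(1)}$. We give a short, self-contained proof of this theorem, with the improved bound. The proof uses neither important separators nor shadow-maximal solutions, and it does not assume that the undirected problem is fixed-parameter tractable. It rests on the observation that the size of a minimum cut between a growing path and the terminals can increase only $p$ times before it exceeds $p$.
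\end{abstract}

\section{Introduction}
\label{sec:intro}

A smallest set of vertices or edges that cuts all paths from a source to a sink can be found in polynomial time by a flow computation~\cite{ff}. In \textsc{Multiway Cut}, there is a set of terminals, and each of them has to be cut off from all the others. In directed graphs, two terminals already make this problem NP-hard~\cite{gvy}. It is therefore natural to ask whether it is \emph{fixed-parameter tractable} (FPT) in the size $p$ of the cutset, that is, solvable in time $O^*(f(p))$ for some function $f$. Here $O^*$ suppresses polynomial factors.

For undirected graphs, the answer is positive by a result of Marx~\cite{marx}; see \cite{cll,cppw} for faster algorithms. The directed case was settled by Chitnis, Hajiaghayi and Marx~\cite{chm}, who built on the shadow removal technique of Marx and Razgon~\cite{mr}. Their running time has since been improved twice (Figure~\ref{fig:summary}), each time by substituting a better sampling procedure into the same framework.

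\begin{figure}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Running time & Paper\\ \hline
$O^*(2^{2^{O(p)}})$ & Chitnis, Hajiaghayi and Marx~\cite{chm}\\ \hline
$O^*(2^{O(p^2)})$ & Chitnis, Cygan, Hajiaghayi and Marx~\cite{cchm}\\ \hline
$O^*(p^{O(p)})$ & Chu, Liu, Lokshtanov, Peng, Tian and Xiao~\cite{chu}\\ \hline
\end{tabular}
\caption{FPT algorithms for \dmway.\label{fig:summary}}
\end{figure}

We give a simpler proof of the main theorem of~\cite{chm}. The running time we obtain is that of~\cite{chu}, and the number of terminals is unrestricted.

\begin{theorem}{\bf (main result)}\label{thm:main}
There are deterministic algorithms for \textsc{Directed Vertex Multiway Cut} and \textsc{Directed Edge Multiway Cut} with running time $O^*(p^{O(p)})$, and hence $O^*(2^{2^{O(p)}})$.
\end{theorem}

{\bf Our techniques.} We keep the outline of~\cite{chm}: discard some vertices, do so again in the reversed graph, and solve an undirected instance on the vertices that remain. Three of the ingredients used to justify this outline turn out to be unnecessary.

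\begin{enumerate}
\item \emph{Important separators.} The earlier algorithms decide whether to discard a vertex $v$ by examining its important separators. These have to be bounded in number, enumerated, and shown to occur inside a solution. We instead grow a single set from $v$ greedily, in polynomial time, and check whether it can be cut off from the terminals by $p$ vertices.

\item \emph{Shadow-maximal solutions.} In \cite{chm,cchm}, one solution has to suit both rounds of discarding. This calls for a two-level extremal choice of the solution and a pushing lemma that controls two kinds of shadows at once. We start from an arbitrary solution and let each round replace it with a new one. The second round may spoil what the first has achieved, but a short labeling argument shows that this does no harm.

\item \emph{An external algorithm for the undirected problem.} The lemma behind our greedy procedure also solves the undirected instance, by a $p$-way branching.
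\end{enumerate}
The only results we use without proof are that minimum cuts can be computed in polynomial time and that the $m$-th prime is $O(m^2)$.

\medskip
{\bf Related work and sources of ideas.} Apart from~\cite{chm}, the closest work is that of Chu et al.~\cite{chu}. They color the vertices red and blue and discard a vertex if one of its small important separators is entirely red. Their analysis asks for $p$ particular vertices to be red and $p^2$ others to be blue, and so does ours. They obtain the blue vertices from a strengthening of the hitting set lemma for important separators of Korhonen and Lokshtanov~\cite{kl}. Lemma~\ref{lem:jumps} is a counterpart of that statement, with an explicit hitting set and a proof without induction. The rank function of Section~\ref{sec:flats} is essentially that of a gammoid, and its connection with cuts closest to the terminals was exploited by Kratsch and Wahlstr\"om~\cite{kw}. The use of torsos comes from \cite{mr,chm}, the exchange argument for undirected graphs from~\cite{marx}, and hashing modulo a small prime from~\cite{fks}. To our knowledge, the greedy test of Section~\ref{sec:coloring} and the argument of Section~\ref{sec:analysis} are new.

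\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a directed graph with $n$ vertices, and $X+w$ stands for $X\cup\{w\}$. Paths are directed and may consist of a single vertex. As in~\cite{chm}, the input may declare any vertices undeletable in addition to the terminals. We specify the set $D$ of \emph{deletable} vertices.

\begin{center}
\framebox{\begin{minipage}{6in}
\textbf{\textsc{Directed Vertex Multiway Cut}}\\
\emph{Input}: A directed graph $G$, terminals $T\subseteq V$, a set $D\subseteq V\setminus T$, and an integer $p\ge0$.\\
\emph{Output}: A \emph{solution}, that is, a set $S\subseteq D$ with $|S|\le p$ that meets every path between two different terminals; or ``NO'' if there is none.
\end{minipage}}
\end{center}

In \textsc{Directed Edge Multiway Cut}, the set $S$ consists of edges. To reduce it to the vertex version, subdivide every edge and let $D$ be the set of new vertices. Thus we consider only the vertex version from now on. Bounds of the form $p^{O(p)}$ are meant for $p\ge2$; for smaller $p$, exhaustive search takes polynomial time.

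\begin{definition}{\bf (separator, shadow, boundary)}
A set $S\subseteq V$ is an \emph{$X-Y$ separator} if every path from $X$ to $Y$ contains a vertex of $S$, possibly as an endpoint. The \emph{shadow} $\sh(S)$ consists of the vertices $v$ for which $S$ is a $\{v\}-T$ separator. The \emph{boundary} $\partial X$ of a set $X$ consists of the vertices of $X$ that have an out-neighbor outside $X$.
\end{definition}

In contrast to~\cite{chm}, a separator may intersect $X$ and $Y$, and we have $S\subseteq\sh(S)$. We shall use the inclusion
\begin{equation}\label{eq:boundary}
\partial\,\sh(S)\subseteq S.
\end{equation}
Indeed, if $u\notin S$ has an out-neighbor that reaches $T$ in $G\setminus S$, then $u$ reaches $T$ in $G\setminus S$ as well.

\section{Overview of the Algorithm}
\label{sec:overview}

{\bf Shadow removal.} The main tool shrinks $D$ so that every deletable vertex outside the cutset can still reach a terminal after the cutset is removed. The price is that the cutset may move towards $T$. The proof is given in Section~\ref{sec:sampling}.

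\begin{theorem}{\bf (one-sided shadow removal)}\label{thm:shadow}
In time $O^*(p^{O(p)})$, one can compute a family $\cand(G,T,D,p)$ of subsets of $D$ with the following property. For every $S\subseteq D$ with $|S|\le p$, there are a member $D'$ of the family and an $S-T$ separator $S'\subseteq D'$ with $|S'|\le p$ such that every vertex of $D'\setminus S'$ reaches $T$ in $G\setminus S'$.
\end{theorem}

{\bf Torsos.} After two applications of Theorem~\ref{thm:shadow}, we bypass the undeletable nonterminal vertices and forget the orientation of the edges.

\begin{definition}{\bf (undirected torso)}
The \emph{undirected torso} of $G$ on $W\subseteq V$ is the undirected graph with vertex set $W$ in which two vertices are adjacent if $G$ has a path from one of them to the other with no internal vertex in $W$.
\end{definition}

The resulting instance could be handed to any known FPT algorithm for undirected graphs. The following bound is enough for us, and Appendix~\ref{app:undirected} derives it in a few lines from Section~\ref{sec:flats}.

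\begin{lemma}{\bf (undirected case)}\label{lem:undirected}
An instance $(H,T,D,p)$ in which $H$ is undirected can be solved in time $O^*(p!)$.
\end{lemma}

{\bf The Algorithm.} Algorithm~\ref{alg:main} combines these steps. We write $G_{\mathrm{rev}}$ for $G$ with all edges reversed.

\begin{algorithm}[h]
\caption{Solving an instance $(G,T,D,p)$ of \dmway}\label{alg:main}
\begin{algorithmic}[1]
\FORALL{$D_1\in\cand(G,T,D,p)$}
  \FORALL{$D_2\in\cand(G_{\mathrm{rev}},T,D_1,p)$}
    \STATE Let $H$ be the undirected torso of $G$ on $T\cup D_2$.
    \IF{Lemma~\ref{lem:undirected} finds a solution $S$ of $(H,T,D_2,p)$}
      \STATE \textbf{return} $S$
    \ENDIF
  \ENDFOR
\ENDFOR
\STATE \textbf{return} ``NO''
\end{algorithmic}
\end{algorithm}

The running time is $O^*(p^{O(p)}\cdot p^{O(p)}\cdot p!)=O^*(p^{O(p)})$. Hence Theorem~\ref{thm:main} follows from the next two lemmas, the second of which is proved in Section~\ref{sec:analysis}.

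\begin{lemma}\label{lem:sound}
Any set $S$ returned by Algorithm~\ref{alg:main} is a solution of $(G,T,D,p)$.
\end{lemma}
\begin{proof}
We have $S\subseteq D_2\subseteq D$ and $|S|\le p$. If $G\setminus S$ had a path between two different terminals, then its vertices in $T\cup D_2$ would form such a path in $H\setminus S$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $(G,T,D,p)$ has a solution, then so does one of the instances $(H,T,D_2,p)$ of Algorithm~\ref{alg:main}.
\end{lemma}

\section{Flats and colorings}
\label{sec:sampling}

In this section we fix an instance $(G,T,D,p)$ and prove Theorem~\ref{thm:shadow}.

\subsection{Flats}
\label{sec:flats}

\begin{definition}{\bf (rank, flat)}
The \emph{rank} $\rho(X)$ of a set $X\subseteq V$ is the minimum size of an $X-T$ separator contained in $D$, or $\infty$ if there is no such separator. A set $F$ is a \emph{flat} if $\rho(F)\le p$ and $\rho(F+w)>\rho(F)$ for every $w\notin F$.
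\end{definition}

The rank is monotone, and one minimum cut computation determines it. A set that contains a terminal has infinite rank, so flats are disjoint from $T$. The next lemma is a form of the well-known submodularity of cuts; Appendix~\ref{app:submodular} recalls its proof.

\begin{lemma}{\bf (submodularity)}\label{lem:submodular}
If $X\subseteq Y$ and $\rho(X+w)=\rho(X)$, then $\rho(Y+w)=\rho(Y)$.
\end{lemma}

Any small cutset can be moved towards $T$ until its shadow is a flat.

\begin{lemma}{\bf (moving to a flat)}\label{lem:flat}
For every $S\subseteq D$ with $|S|\le p$, there is an $S-T$ separator $S'\subseteq D$ with $|S'|\le p$ such that
\begin{enumerate}
\item $\sh(S')$ is a flat, and
\item every $s\in S'$ has a path $P_s$ to $T$ that contains no other vertex of $S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\rho(S)\le|S|\le p$, there is an inclusion-wise maximal set $F\supseteq S$ of rank at most $p$. By maximality, $F$ is a flat. Let $S'\subseteq D$ be an $F-T$ separator of size $\rho(F)$. The set $\sh(S')$ contains $F$ and has rank at most $p$, so it equals $F$. If some $s\in S'$ had no path $P_s$, then $S'\setminus\{s\}$ would be a smaller $F-T$ separator.
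\end{proof}

The key fact is that a path, however long, has only $p$ places where it can leave a flat for the first time.

\begin{definition}{\bf (jumps)}
Let $P=v_0v_1\dots v_m$ be a path ending in $T$, and let $\rho_i=\rho(\{v_0,\dots,v_i\})$. The set $J(P)$ of \emph{jumps} of $P$ consists of the vertices $v_i$, $i<m$, for which $\rho_i\le p$ and $\rho_i<\rho_{i+1}$.
\end{definition}

\begin{lemma}{\bf (few jumps)}\label{lem:jumps}
We have $|J(P)|\le p$, and $J(P)$ intersects $\partial F$ for every flat $F$ containing $v_0$.
\end{lemma}
\begin{proof}
Since $1\le\rho_0\le\rho_1\le\cdots$, different jumps $v_i$ have different values $\rho_i\in\{1,\dots,p\}$. This proves the bound. As $v_0\in F$ and $v_m\notin F$, the path has a first vertex $v_{i+1}$ outside $F$. Then $v_i\in\partial F$ and $\rho_i\le\rho(F)\le p$. If $\rho_{i+1}=\rho_i$, then Lemma~\ref{lem:submodular} gives $\rho(F+v_{i+1})=\rho(F)$, which is impossible for a flat. Hence $v_i\in J(P)$.
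\end{proof}

\subsection{Colorings}
\label{sec:coloring}

Let $R\subseteq V$. We call the vertices of $R$ \emph{red} and the other vertices \emph{blue}. To test a vertex $v\in D$, start with $X=\{v\}$ and, as long as possible, add to $X$ any vertex $w\notin X$ such that
\begin{enumerate}
\item[(a)] $\rho(X+w)=\rho(X)$, or
\item[(b)] $w$ is an out-neighbor of $v$ or of a blue vertex of $X$.
\end{enumerate}
Let $\keep(R)$ be the set of those $v\in D$ for which the final set $X$ has rank larger than $p$. Clearly, $\keep(R)$ is computed in polynomial time.

\begin{lemma}{\bf (good colorings)}\label{lem:coloring}
Let $S'$ and the paths $P_s$ be as in Lemma~\ref{lem:flat}, and let
\[
B=\bigcup_{s\in S'}\bigl(J(P_s)\setminus\{s\}\bigr).
\]
If all of $S'$ is red and all of $B$ is blue, then $\keep(R)\cap\sh(S')=S'$.
\end{lemma}
\begin{proof}
Let $F=\sh(S')$ and consider the test of a vertex $v\in D\cap F$.

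Suppose first that $v\notin S'$. We claim that $X$ stays inside $F$. If $w$ is added by (a), then $\rho(F+w)=\rho(F)$ by Lemma~\ref{lem:submodular}, and so $w$ belongs to the flat $F$. If $w$ is added by (b), then it is an out-neighbor of a vertex of $F\setminus S'$, and so $w\in F$ by~\eqref{eq:boundary}. Thus the final rank is at most $\rho(F)\le p$, and $v$ is not kept.

Now suppose that $v\in S'$ and that $v$ is not kept. The final set $X$ has rank at most $p$ and (a) does not apply to it, so it is a flat containing $v$. By Lemma~\ref{lem:jumps}, some vertex of $J(P_v)$ lies in $\partial X$. This vertex is $v$ or is blue. Hence (b) still applies, a contradiction.
\end{proof}

\subsection{Finding a good coloring}
\label{sec:derandomization}

The set $B$ is disjoint from $S'$ by the choice of the paths $P_s$, and $|B|\le p^2$ by Lemma~\ref{lem:jumps}. Therefore, coloring each vertex red independently with probability $1/p$ satisfies the hypothesis of Lemma~\ref{lem:coloring} with probability $p^{-O(p)}$. Standard hashing does the same deterministically.

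\begin{proof}[Proof (of Theorem~\ref{thm:shadow})]
Identify $V$ with $\{1,\dots,n\}$ and let $m=\lfloor p^3\log_2n\rfloor+1$. For each of the first $m$ primes $q$, and each set $R\subseteq V$ that is a union of at most $p$ residue classes modulo $q$, put $\keep(R)$ into the family. Since $q=O(m^2)$ by Chebyshev's estimate, there are $(p\log n)^{O(p)}$ such sets $R$. This is $O^*(p^{O(p)})$, because $(\ln n)^p/p!\le e^{\ln n}=n$.

Given $S$, take $S'$ from Lemma~\ref{lem:flat} and $B$ from Lemma~\ref{lem:coloring}. The product of $|s-b|$ over all $s\in S'$ and $b\in B$ is a positive integer not exceeding $n^{p^3}$, so it has fewer than $m$ prime divisors. Let $q$ be one of the first $m$ primes that does not divide it, and let $R$ be the union of the residue classes modulo $q$ that meet $S'$. Then $S'$ is red and $B$ is blue. By Lemma~\ref{lem:coloring}, the set $D'=\keep(R)$ contains $S'$, and no other vertex of $D'$ is in $\sh(S')$.
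\end{proof}

\section{Proof of Lemma~\ref{lem:complete}}
\label{sec:analysis}

Let $S$ be any solution. Applying Theorem~\ref{thm:shadow} to $S$, we get a set $D_1$ of the outer loop and a set $S_1\subseteq D_1$ of size at most $p$ such that
\begin{enumerate}
\item[(A1)] $S_1$ is an $S-T$ separator, and
\item[(A2)] every vertex of $(T\cup D_1)\setminus S_1$ reaches $T$ in $G\setminus S_1$.
\end{enumerate}
A path between two different terminals meets $S$ and continues from there to $T$, so it meets $S_1$. Thus $S_1$ is a solution. Next we apply Theorem~\ref{thm:shadow} to $S_1$ in the instance $(G_{\mathrm{rev}},T,D_1,p)$. We get a set $D_2\subseteq D_1$ of the inner loop and a set $S_2\subseteq D_2$ of size at most $p$ such that, in the original orientation,
\begin{enumerate}
\item[(B1)] $S_2$ is a $T-S_1$ separator, that is, every path of $G\setminus S_2$ starting in $T$ avoids $S_1$, and
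\item[(B2)] every vertex of $(T\cup D_2)\setminus S_2$ is reachable from $T$ in $G\setminus S_2$.
\end{enumerate}
Let $H$ be the undirected torso of $G$ on $T\cup D_2$. We show that $S_2$ is a solution of $(H,T,D_2,p)$.

We claim that \emph{every vertex $v$ of $H\setminus S_2$ is reachable in $G\setminus S_2$ from exactly one terminal}. By (B2), there is at least one such terminal. Hence $v\notin S_1$ by (B1), and by (A2) we can fix a terminal $t^*$ that $v$ reaches in $G\setminus S_1$. Now let $t$ be any terminal that reaches $v$ in $G\setminus S_2$. By (B1), it reaches $v$ in $G\setminus S_1$, and therefore it reaches $t^*$ in $G\setminus S_1$. As $S_1$ is a solution, we have $t=t^*$. This proves the claim.

Label each vertex $v$ of $H\setminus S_2$ by this unique terminal $\ell(v)$. An edge of $H\setminus S_2$ comes from a path of $G$, say from $u$ to $v$, with no internal vertex in $T\cup D_2$. Since $S_2\subseteq D_2$, this path lies in $G\setminus S_2$. So $\ell(u)$ reaches $v$ in $G\setminus S_2$, which gives $\ell(u)=\ell(v)$. Thus $\ell$ is constant on each component of $H\setminus S_2$. Every terminal is its own label, so no component contains two terminals. This proves Lemma~\ref{lem:complete}, and with it Theorem~\ref{thm:main}.\qed

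\begin{remark}
\textup{We have not shown that the vertices of $D_2\setminus S_2$ can reach $T$ in $G\setminus S_2$. In the language of~\cite{chm}, the set $S_2$ is not required to be shadowless. This is why the two rounds need no coordination.}
\end{remark}

\appendix

\section{Submodularity (Proof of Lemma~\ref{lem:submodular})}
\label{app:submodular}

We may assume that $\rho(Y)$ is finite, and then so is $\rho(X+w)=\rho(X)$. Let $C_1,C_2\subseteq D$ be separators attaining $\rho(X+w)$ and $\rho(Y)$, respectively, and let $F_i=\sh(C_i)$. The sets $F_1\cup F_2\supseteq Y+w$ and $F_1\cap F_2\supseteq X$ contain no terminal. Hence $\partial(F_1\cup F_2)$ is a $(Y+w)-T$ separator and $\partial(F_1\cap F_2)$ is an $X-T$ separator.

A vertex in one of these two boundaries lies in $\partial F_1\cup\partial F_2$, and a vertex in both lies in $\partial F_1\cap\partial F_2$. Since $\partial F_i\subseteq C_i$ by~\eqref{eq:boundary}, both separators are contained in $D$, and
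\[
\rho(Y+w)+\rho(X)\le|\partial(F_1\cup F_2)|+|\partial(F_1\cap F_2)|\le|C_1|+|C_2|=\rho(X+w)+\rho(Y).
\]
Thus $\rho(Y+w)\le\rho(Y)$, and monotonicity gives equality.\qed

\section{The undirected case (Proof of Lemma~\ref{lem:undirected})}
\label{app:undirected}

Regard each edge of $H$ as a pair of opposite directed edges. If no path joins two different terminals, return $\emptyset$. Otherwise, let $P$ be a path from a terminal $t$ to another terminal. We take ranks, shadows and jumps with respect to the terminal set $T'=T\setminus\{t\}$, and claim that if there is a solution, then some solution intersects $J(P)$.

Let $S$ be a solution and let $S'$ be the $S-T'$ separator given by Lemma~\ref{lem:flat}. Every path between two different terminals can be traversed so that it ends in $T'$. It meets $S$, and hence it meets $S'$. So $S'$ is a solution, and in particular the flat $\sh(S')$ contains $t$. By Lemma~\ref{lem:jumps} and~\eqref{eq:boundary}, the set $J(P)$ intersects $S'$, as claimed.

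For each $v\in J(P)\cap D$, we recursively solve $(H\setminus\{v\},T,D\setminus\{v\},p-1)$. If some call returns a solution, we add $v$ to it and return the result; otherwise we return ``NO''. As $|J(P)|\le p$, the search tree has depth at most $p$ and at most $p!$ leaves, and each node takes polynomial time.\qed

\end{document}
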